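\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{coro}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\LD}{\mathcal{LD}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stochastic stability]{On stochastic stability under the large derivatives condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $C^3$ interval map with non-flat critical points, only repelling cycles and a single attractor, whose derivatives along the critical orbits tend to infinity however slowly, is strongly stochastically stable under additive noise of mean zero, with a sharp exponent in the rate of convergence, and that stability can fail as soon as the mean is not zero.
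\end{abstract}

\section{Introduction}\label{sec:intro}

Expansion along the orbits of critical values serves three purposes in interval dynamics: to construct an absolutely continuous invariant measure, to estimate its rate of mixing, and to show that it survives small random noise. For the first two, the summability conditions going back to~\cite{NS} have been superseded by the large derivatives condition, see~\cite{BRSS,RS}. Both results rest on the backward contraction property of Rivera-Letelier~\cite{R}, which for interval maps is essentially equivalent to that condition by~\cite{BRSS} and the work of Li and Shen~\cite{LS}.

The third property, stochastic stability, is part of the program of Palis~\cite{P}, and has so far required more. It was proved for Misiurewicz maps in~\cite{KK}, and under exponential growth and slow recurrence in~\cite{BY,T,BV}. The strongest result known to us is due to Shen~\cite{S}, who assumes that
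\begin{equation}\label{eq:sum}
\sum_{n\ge0}|Df^n(v)|^{-1}<\infty\quad\text{for every critical value } v.
\end{equation}
This is still the hypothesis in the recent work~\cite{J} on Lorenz maps. In this paper we determine what happens for additive noise when the derivatives are only assumed to tend to infinity. The answer depends on the mean of the noise.

Let $I$ be a compact interval of length at most $1$. Let $f:I\to\operatorname{int}I$ be a $C^3$ map with non-flat critical points in the sense of~\cite{LS}, all lying in the interior of $I$. We write $\ell_c>1$ for the order of a critical point $c$, and $\ell$ for the maximal order.

\begin{definition}\label{def:ld}
We write $f\in\LD$ if all periodic points of $f$ are hyperbolic repelling, if $|Df^n(f(c))|\to\infty$ for each critical point $c$, and if the iterated preimages of some critical point $c_*$ are dense in $I$.
\end{definition}

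The last requirement excludes the coexistence of several attractors. By the Main Theorem of~\cite{BRSS}, a map $f\in\LD$ has an invariant probability measure $\mu$ whose density $\varphi$ belongs to $L^p$ for all $p<\ell/(\ell-1)$.

\begin{definition}\label{def:noise}
A \emph{noise} is a probability measure $\nu$ carried by a subinterval of $[-1,1]$ which contains $0$ in its interior, with a density bounded away from $0$ and $\infty$ on that subinterval. For small $\eps>0$ we consider the Markov chain
$$X_n=f(X_{n-1})+\eps\xi_n,$$
where the $\xi_n$ are independent with law $\nu$. Its action on measures is $P_\eps m=(f_*m)*\nu_\eps$, where $\nu_\eps$ is the law of $\eps\xi_1$. A probability measure fixed by $P_\eps$ is called \emph{stationary}.
\end{definition}

The map is \emph{stochastically stable} if the stationary measures converge weakly to $\mu$ as $\eps\to0$. It is \emph{strongly} so if they converge in the total variation norm $\|\cdot\|$. The following is proved in \S\ref{sec:stable}.

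\begin{theoalph}[Large derivatives imply stochastic stability]\label{thm:A}
Let $f\in\LD$, let $\nu$ be a noise of mean zero, and let $\eta>0$. For all small $\eps$ there is a unique stationary measure $\mu_\eps$, and
$$\|\mu_\eps-\mu\|\le\eps^{1/\ell-\eta}.$$
If $c_*$ has order $\ell$, then also $\|\mu_\eps-\mu\|\ge\eps^{1/\ell+\eta}$ for all small $\eps$.
\end{theoalph}

We are not aware of an earlier proof of this rate even for Collet--Eckmann maps. On the other hand, Theorem~\ref{thm:A} does not contain the theorem of~\cite{S}, which allows perturbations that are neither additive nor centered. In \S\ref{sec:unstable} we show that in this generality \eqref{eq:sum} cannot be replaced by the large derivatives condition.

\begin{theoalph}[Biased noise can destroy stochastic stability]\label{thm:B}
There are a map $f\in\LD$ and a compact set $\Omega$ with $\mu(\Omega)<1$ such that the following holds. For every noise with nonzero mean there is a sequence $\eps\to0$ along which all weak limits of stationary measures are supported in $\Omega$.
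\end{theoalph}

The two theorems together give:

\begin{coro}
Given a noise $\nu$, all maps in $\LD$ are stochastically stable if and only if all are strongly stochastically stable, if and only if $\nu$ has mean zero.
\end{coro}

The mean matters because an error at time $n$ along a critical orbit acts like a displacement of $v$ by a multiple of $1/Df^n(v)$. If \eqref{eq:sum} fails, a bias can add up to a displacement much larger than the fluctuations, and so carry the system into a periodic window. Centered errors can also add up to much more than $\eps$, but they spread the orbits out. We turn this spreading into the following estimate, on which Theorem~\ref{thm:A} is based.

\begin{proposition}[Fast relaxation]\label{prop:relax}
Let $f\in\LD$, let $\nu$ be a noise of mean zero, and let $\eta>0$. There is an interval $Z$ centered at $c_*$ such that for all small $\eps$ and all probability measures $m$ on $I$,
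$$\frac1N\sum_{n=1}^N P_\eps^n m\ge\eps^\eta\Leb|_Z,\qquad N=\lceil\eps^{-\eta}\rceil .$$
\end{proposition}

Playing a relaxation time against a one-step error is a classical device, see~\cite{K,Mi}. Lemmas~\ref{lem:land} and~\ref{lem:deriv} adapt the argument of~\cite[\S3]{LS}. The distortion sums in Lemma~\ref{lem:roots} go back to Tsujii, and related bounds are in~\cite{S}. Lemma~\ref{lem:bump} is a discrete form of the barrier method for parabolic equations. The example is built from the double standard family~\cite{MR}, with combinatorics modelled on the Fibonacci map~\cite{LM}.

\medskip
\noindent{\bf Terminology and notation:}\\
\indent We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants may depend on $f$, on $\nu$, and on the exponents fixed in a given lemma, but never on $\eps$. Given $x_0$, we put $x_j=f^j(x_0)$. A \emph{lap} of $f^n$ is a component of the complement in $I$ of the critical set of $f^n$. We denote by $\tB(c,\delta)$ the component of $f^{-1}(B(f(c),\delta))$ containing $c$.

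For $x\in I$ let $c(x)$ be a nearest critical point, and put
$$\ell(x)=\ell_{c(x)},\qquad d(x)=\tfrac12|x-c(x)|,\qquad \delta(x)=d(x)^{\ell(x)} .$$
By non-flatness, $|f(x)-f(c(x))|\lesssim\delta(x)$ and $|Df(x)|\asymp\delta(x)^{1-1/\ell(x)}$, and there is $C_0$ such that
\begin{equation}\label{eq:dist}
\Big|\log\frac{Df(z)}{Df(x)}\Big|\le C_0\frac{|z-x|}{d(x)}\qquad\text{if } z\in I,\ |z-x|\le d(x).
\end{equation}

\section{Large derivatives imply stochastic stability}\label{sec:stable}

In this section we fix $f\in\LD$ and a noise $\nu$ of mean zero. Note that no critical point is mapped to a critical point by an iterate of $f$. Since the preimages of $c_*$ are dense, the maximal length of a lap of $f^n$ tends to zero.

\subsection{Preparation}
We use three known facts.
\begin{itemize}
\item \emph{Backward contraction} (\cite[Theorem 1]{BRSS}, \cite[Theorem A']{LS}). For each $r>1$ and all small $\delta$, a component of $f^{-n}(\tB(c,r\delta))$, $n\ge1$, which is within distance $\delta$ of a critical value has length less than $\delta$.
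\item \emph{The real Schwarz lemma} (\cite[Appendix B]{LS}, based on~\cite{SV}). If $f^n:U\to V$ is a diffeomorphism onto an interval $V$ in a small neighborhood of a critical point, and $f^n(x)$ is the midpoint of $V$, then $|Df^n(x)|\gtrsim|V|/|U|$.
\item \emph{Ma\~n\'e's theorem} (\cite[Theorem III.5.1]{MS}). For each $\Delta>0$ there are $C,\chi>0$ such that $|Df^n(x_0)|\ge C^{-1}e^{\chi n}$ whenever $\delta(x_j)\ge\Delta$ for $0\le j<n$.
\end{itemize}

\begin{lemma}\label{lem:land}
There is a function $\Lambda$, with $\Lambda(\Delta)\to\infty$ as $\Delta\to0$, such that the following holds for small $\Delta$. If $n\ge1$, $\delta(x_0)\le\Delta$, $\delta(x_n)\le\Delta$, and $\delta(x_j)\ge\Delta$ for $0<j<n$, then
$$|Df^{n-1}(x_1)|\ge\Lambda(\Delta)\,\Delta^{1/\ell(x_n)-1}.$$
\end{lemma}

\begin{proof}
Fix a large $r$, and let $\Delta$ be small in terms of $r$. Put $T_n=\tB(c(x_n),r\Delta)$, and let $T_j$ be the component of $f^{-(n-j)}(T_n)$ containing $x_j$. As critical values are not critical, $n\ge2$ and $T_{n-1}$ contains no critical point. Suppose that $T_j$ contains a critical point $c$, where $0<j<n-1$. Backward contraction with constant $r^2$ gives $|T_{j+1}|<\Delta/r$. Then $x_j\in\tB(c,\Delta/r)$, contrary to $\delta(x_j)\ge\Delta$.

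Nor does $T_j$ contain an endpoint of $I$ for $0<j<n$. Otherwise $|T_j|\gtrsim1$, because $x_j\in f(I)$. Since $T_j$ lies in a lap of $f^{n-j}$, this would bound $n-j$ and force $|T_n|\gtrsim1$.

So $f^{n-1}:T_1\to T_n$ is a diffeomorphism. By backward contraction, $|T_1|\lesssim\Delta$. The Schwarz lemma now gives $|Df^{n-1}(x_1)|\gtrsim r^{1/\ell}\Delta^{1/\ell(x_n)-1}$, with a constant independent of $r$.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $n\ge1$ and $\Delta,\Delta'\in[\Delta_-,1]$, where $\Delta_->0$. If $\delta(x_0)\le\Delta'$, $\delta(x_n)\le\Delta$, and $\delta(x_j)\ge\Delta_-$ for $0<j<n$, then
$$|Df^{n-1}(x_1)|\,\Delta^{1-1/\ell(x_n)}\gtrsim(\Delta_-/\Delta')^{1-1/\ell}.$$
\end{lemma}

\begin{proof}
Put $e_0=\Delta'$, $e_n=\Delta$, and $e_j=\delta(x_j)$ for $0<j<n$. For $i<j$ let
$$Q(i,j)=|Df^{j-i-1}(x_{i+1})|\,e_j^{1-1/\ell(x_j)}.$$
Then $Q(i,k)\ge C^{-1}Q(i,j)Q(j,k)$ for $i<j<k$. Fix $\Delta_0$ such that $\Lambda\ge C$ on $(0,\Delta_0]$.

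Mark the times $0$ and $n$. Mark also each $j$ with $e_j<\Delta_0$ such that $e_j\le e_i$ for all $i<j$, or for all $i>j$. Let $i<j$ be consecutive marked times, and let $E=\max(e_i,e_j)$. All intermediate $e_k$ are at least $\min(E,\Delta_0)$, since otherwise the smallest of them would be marked. If $E\le\Delta_0$, Lemma~\ref{lem:land} gives
$$Q(i,j)\ge C\min(1,e_j/e_i)^{1-1/\ell}.$$
If $E>\Delta_0$, which happens for at most two pairs, Ma\~n\'e's theorem gives the same bound with another positive constant. Along the marked times $e_j$ first decreases and then increases. Multiplying the bounds proves the lemma.
\end{proof}

Given a small $\Delta_1$, the \emph{level} of a non-critical point $x$ is $0$ if $\delta(x)>\Delta_1$, and is $k\ge1$ if $2^{-k}\Delta_1<\delta(x)\le2^{1-k}\Delta_1$. In a finite orbit segment, a time is a \emph{root} if all later points of the segment have smaller level. Distinct roots have distinct levels.

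\begin{lemma}\label{lem:roots}
For $0<s\le1$ and each sufficiently small $\Delta_1$ there is $C$ with the following property. Let $(x_j)$ be a finite orbit segment without critical points. Let $\rho_j>0$ satisfy $\rho_{j+1}\ge|Df(x_j)|\rho_j$, and put $r_j=\rho_j/d(x_j)$. Then
$$\sum_j r_j^s\le C\sum_{j\ \mathrm{root}}r_j^s .$$
\end{lemma}

\begin{proof}
Let $k_j$ be the level of $x_j$. If $k_i\ge1$ and $i$ is not a root, let the parent of $i$ be the first $j>i$ with $k_j\ge k_i$. Lemma~\ref{lem:land} with $\Delta=2^{1-k_i}\Delta_1$ gives
$$r_j\gtrsim\Lambda(\Delta)\,2^{(k_j-k_i)/\ell}\,r_i .$$
A time $j$ is the parent of at most one time of each level. So if $\Delta_1$ is small, the non-roots of positive level contribute at most half of $\sum_{k_j\ge1}r_j^s$. This proves the bound for the times of positive level.

By Ma\~n\'e's theorem, the sum over a maximal string of times of level $0$, ending at $i$, is $\lesssim r_i^s$. Either $i$ is the last time, and so a root, or $k_{i+1}\ge1$ and $r_i\lesssim r_{i+1}$.
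\end{proof}

\subsection{Regularity of the density}
By invariance of $\mu$ and H\"older's inequality, for every $s<1/\ell$ and every critical value $v$ we have
\begin{equation}\label{eq:mass}
\mu(B(v,\Delta))\lesssim\Delta^s,\qquad\mu\{x:\delta(x)\le\Delta\}\lesssim\Delta^s .
\end{equation}

\begin{lemma}\label{lem:besov}
For $0<s<1/\ell$ we have $\|\varphi(\cdot+h)-\varphi\|_{L^1(\R)}\lesssim|h|^s$. In particular, $\|P_\eps\mu-\mu\|\lesssim\eps^s$.
\end{lemma}

\begin{proof}
For $x_0$ in a lap of $f^n$, put $\rho_j=|Df^{n-j}(x_j)|^{-1}$, $r_j=\rho_j/d(x_j)$ and $A_n(x_0)=\sum_{j<n}r_j$. We first show that
\begin{equation}\label{eq:An}
\sup_n\int A_n^s\,d\mu<\infty .
\end{equation}
Choose $\eta>0$ with $2\eta\le s$ and $s+2\eta<1/\ell$. Choose $\Delta_1$ so that Lemma~\ref{lem:roots} holds for both exponents $s$ and $\eta$.

Consider the segment $x_0,\dots,x_{n-1}$. A root of level $0$ is the time $n-1$, and has $r_{n-1}\lesssim1$. Let $j$ be a root of level $k\ge1$, and put $m=n-1-j$ and $D=|Df^m(x_{j+1})|$. By Lemma~\ref{lem:deriv}, $|Df^i(x_{j+1})|\gtrsim1$ for $0\le i\le m$. Hence $r_j\asymp2^k/D\lesssim2^k$, and $r_i\gtrsim1/D$ for $j<i<n$. There are at most $k$ roots after $j$, and the same argument shows that each has $r_i\lesssim2^k$. So Lemma~\ref{lem:roots}, applied to $x_{j+1},\dots,x_{n-1}$, gives $mD^{-\eta}\lesssim k2^{k\eta}$. Therefore
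$$r_j^s\lesssim2^{ks}\min\{1,(k2^{k\eta}/m)^2\}.$$
The sum of the right side over $m\ge0$ is $\lesssim k2^{k(s+\eta)}$. By \eqref{eq:mass}, the set of $x_0$ for which $x_j$ has level $k$ has measure $\lesssim2^{-k(s+2\eta)}$. Summing over $k$ and using Lemma~\ref{lem:roots} with exponent $s$, we obtain \eqref{eq:An}.

Let $J$ be a lap of $f^n$ which contains no endpoint of $I$, and let $u_J$ be the density of $f^n_*(\Leb|_J)$. Suppose that $x_0\in J$ and that $|h|A_n(x_0)$ is below a small constant. By \eqref{eq:dist} and induction on $j\le n$, the function $\log|Df^j|$ oscillates by $\lesssim|h|A_n(x_0)$ on $B(x_0,2|h|\rho_0)\cap I$. So this ball lies in $J$, its image under $f^n$ contains $x_n+h$, and
$$u_J(x_n+h)\ge(1-C|h|A_n(x_0))\,u_J(x_n).$$
It follows that
$$\|u_J(\cdot+h)-u_J\|_{L^1}=2\int\big(u_J(y)-u_J(y+h)\big)_+dy\lesssim\int_J\min(1,|h|A_n)\,dx .$$

Let $\varphi_n$ be obtained by averaging $\varphi$ over each lap of $f^n$. Then $\varphi_n\to\varphi$ in $L^1$, so the densities of $f^n_*(\varphi_n\,dx)$ also converge to $\varphi$. The two laps containing the endpoints of $I$ have mass tending to zero. Summing over the other laps, we get
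$$\|\varphi(\cdot+h)-\varphi\|_{L^1}\lesssim\limsup_{n\to\infty}\int\min(1,|h|A_n)\,d\mu\lesssim|h|^s .$$
The last assertion follows since $P_\eps\mu=\mu*\nu_\eps$.
\end{proof}

\subsection{Bumps}
Let $\Theta(u)=(1-u^2)_+^2$. The \emph{bump} $\beta(x,\rho)$ is the probability measure with density proportional to $\Theta((z-x)/\rho)$, and $\beta(x,0)$ is the Dirac mass at $x$. Clearly
\begin{equation}\label{eq:sub}
\beta(x,\rho)\gtrsim\frac{\rho'}{\rho}\,\beta(x',\rho')
\end{equation}
if $x'=x$ and $0<\rho'\le\rho$, and also if $\rho'>0$ and $|x'-x|+\rho'\le\frac34\rho$. Fix $b>0$ such that $\nu\ge b\Leb|_{[-b,b]}$, and put $a=b^2/4$.

The next lemma says that centered noise widens a bump at a cost which is quadratic in $\eps$.

\begin{lemma}\label{lem:bump}
For $0<\theta\le1$ there is $C$ such that if $\theta a\eps^2\le\rho'^2-\rho^2\le a\eps^2$, then
$$\beta(x,\rho)*\nu_\eps\ge\exp(-C\eps^2/\rho'^2)\,\beta(x,\rho').$$
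\end{lemma}

\begin{proof}
Let $t_0$ be a small constant. Suppose first that $\eps\ge t_0\rho$, so that $\rho'\asymp\eps$. If $|z-x|\le\rho'$, then $|z-x|\le\rho+b\eps/2$, so the interval $[z-b\eps,z+b\eps]$ has $\beta(x,\rho)$-measure $\gtrsim1$. The density of the convolution at $z$ is therefore $\gtrsim1/\eps$, which suffices.

Now let $t=\eps/\rho<t_0$. Fix $u\in\R$ and put $p=1+t^2-u^2$. Since $\Theta(u\rho/\rho')\le p_+^2$, it is enough to show that
$$\E\,\Theta(u-t\xi)\ge(1-Ct^2)p^2\qquad\text{when } p>0,$$
where $\xi$ has law $\nu$. Put $Y=2ut\xi-2t^2$. Then
$$\Theta(u-t\xi)\ge(p+Y)_+^2\ge p^2+2pY+Y_+^2 .$$
As $\E\xi=0$, the expectation is at least $p^2-4pt^2+\E Y_+^2$. If $p\ge1/2$, this is at least $(1-8t^2)p^2$. If $p<1/2$, then $u^2>1/2$, so $\E Y_+^2\ge\gamma t^2$ for a constant $\gamma>0$. We conclude using $4p\le\gamma+4p^2/\gamma$.
\end{proof}

A \emph{state} is a pair $(x_0,\rho_0)$ with $0\le\rho_0\le d(x_0)$ such that $\beta(x_0,\rho_0)$ is supported in $I$. Given a state, define
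\begin{equation}\label{eq:rec}
\rho_{j+1}^2=|Df(x_j)|^2\rho_j^2+a\eps^2,\qquad r_j=\rho_j/d(x_j),
\end{equation}
with $r_0=0$ if $\rho_0=0$.

\begin{lemma}\label{lem:transport}
There is $C_1\ge1$ such that if $r_j\le1$ for $j<n$ and $\sum_{j<n}r_j\le2$, then
$$P_\eps^n\beta(x_0,\rho_0)\ge\exp\Big(-C-C\sum_{j=1}^n\frac{\eps^2}{\rho_j^2}\Big)\,\beta(x_n,\rho_n/C_1).$$
\end{lemma}

\begin{proof}
Put $\theta_j=\exp(-C_0\sum_{i<j}r_i)$ and $C_1=e^{2C_0}$. By \eqref{eq:dist}, on $B(x_j,\theta_j\rho_j)$ the ratio $Df/Df(x_j)$ lies between $e^{-C_0r_j}$ and $e^{C_0r_j}$. Since $\Theta(u)$ decreases with $|u|$, this gives
$$f_*\beta(x_j,\theta_j\rho_j)\ge e^{-2C_0r_j}\,\beta\big(x_{j+1},\theta_{j+1}|Df(x_j)|\rho_j\big).$$
By Lemma~\ref{lem:bump}, convolution with $\nu_\eps$ increases the last width to $\theta_{j+1}\rho_{j+1}$, at the cost of a factor $\exp(-C\eps^2/\rho_{j+1}^2)$. All these bumps are supported in $I$, being dominated by measures on $I$. We iterate, and apply \eqref{eq:sub} at the end.
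\end{proof}

\subsection{Proof of Proposition~\ref{prop:relax}}
We measure progress by the \emph{rank}
$$\lambda(x,\rho)=\rho^\ell\max(d(x),\rho)^{\ell(x)-\ell}\qquad(\rho>0).$$
It equals $\delta(x)(\rho/d(x))^\ell$ if $\rho\le d(x)$, and $\rho^{\ell(x)}$ otherwise. It increases with $\rho$, and $\rho^\ell\le\lambda(x,\rho)\le\rho$ for $\rho\le1$. Moreover, for $0<q\le1$,
\begin{equation}\label{eq:rank}
\delta(x)\le\Delta,\quad\rho\ge q\Delta^{1/\ell(x)}\quad\Longrightarrow\quad\lambda(x,\rho)\ge q^\ell\Delta .
\end{equation}

Let $\kappa\in(0,1)$ be a small constant. The \emph{run} from a state $(x_0,\rho_0)$ with \emph{threshold} $\Delta$ follows \eqref{eq:rec} up to the first $n\ge1$ at which $\delta(x_n)\le\Delta$ or $\lambda(x_n,\rho_n)\ge\kappa\Delta$. The run is \emph{successful} if the second inequality holds at time $n$.

For $0<j<n$ we have $\delta(x_j)>\Delta$ and $r_j\le(\kappa\Delta/\delta(x_j))^{1/\ell}$. As the roots have distinct levels, Lemma~\ref{lem:roots} gives
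\begin{equation}\label{eq:runsum}
\sum_{0<j<n}r_j^s\le C_s\kappa^{s/\ell}\qquad(0<s\le1).
\end{equation}
Since $r_j\gtrsim\eps$, every run ends, and $n\le C_s'\eps^{-s}$. We fix $\kappa$ so small that, by \eqref{eq:runsum} with $s=1/2$, the sum $\sigma=\sum_{0<j<n}r_j^{1/2}$ always satisfies $e^{2C_0\sigma}\le2$ and $\sigma\le a/8$. In particular Lemma~\ref{lem:transport} applies to every run.

\begin{lemma}\label{lem:run}
Consider a run with a small threshold $\Delta$.
\begin{enumerate}
\item[(i)] If $\rho_0>0$, $\delta(x_0)\le\Delta$ and $\Lambda(\Delta)\lambda(x_0,\rho_0)\ge C\Delta$, the run is successful.
\item[(ii)] If $\rho_0>0$, $\delta(x_0)>\Delta$ and the run is not successful, then $\lambda(x_n,\rho_n)\gtrsim\lambda(x_0,\rho_0)$.
\item[(iii)] If $\rho_0=0$ and the run is not successful, then the chain started at $x_0$ satisfies $\delta(X_n)\le C\Delta$ with probability at least $1/2$.
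\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the run is not successful. Then $\delta(x_n)\le\Delta$, and by \eqref{eq:rank} the number $q=\rho_n\Delta^{-1/\ell(x_n)}$ is less than $1$. Note that
$$\rho_n\gtrsim r_0\,\delta(x_0)\,|Df^{n-1}(x_1)|,\qquad r_0\,\delta(x_0)\ge\lambda(x_0,\rho_0).$$
In case (i), Lemma~\ref{lem:land} gives $q\gtrsim\Lambda(\Delta)\lambda(x_0,\rho_0)/\Delta$, a contradiction if $C$ is large. In case (ii), Lemma~\ref{lem:deriv} gives $q\gtrsim r_0(\delta(x_0)/\Delta)^{1/\ell}$, and the assertion follows from \eqref{eq:rank}.

For (iii), put $e_j=X_j-x_j$. Let $G_j$ be the event that $|e_i|\le r_i^{1/2}d(x_i)$ for $1\le i\le j$. Since the noise is centered and independent of the past, \eqref{eq:dist} gives, for $0<j<n$,
$$\E[e_{j+1}^2;G_j]\le\exp(2C_0r_j^{1/2})\,|Df(x_j)|^2\,\E[e_j^2;G_{j-1}]+\eps^2 .$$
Hence $\E[e_j^2;G_{j-1}]\le2\rho_j^2/a$ for $1\le j\le n$. By Chebyshev's inequality, $\Prob(G_{j-1}\setminus G_j)\le2r_j/a$ for $0<j<n$, so $\Prob(G_{n-1})\ge3/4$. One more application shows that $|e_n|\lesssim\rho_n<\Delta^{1/\ell(x_n)}$ with probability at least $1/2$.
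\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relax}]
We may assume that $m$ is a Dirac mass. It is enough to obtain mass $\eps^{C\eta}$ within time $\eps^{-C\eta}$, with $C$ independent of $\eta$. We shall choose a large $M$ depending on $\eta$, and then a small $\rho_*$ depending on $M$. Implied constants in Steps 1--3 do not depend on these choices.

\smallskip\noindent\emph{Step 1: the starting point.}
For $x\in I$ put $\delta_*(x)=\max(\delta(x),\eps^{\ell+1})$. Call $x$ \emph{good} if the run from $(x,0)$ with threshold $\eps^\eta\delta_*(x)$ is successful. A run always ends with rank $\gtrsim\eps^\ell$, so $x$ is good if $\delta(x)\le\eps^{\ell+1}$. If $x$ is not good, then by Lemma~\ref{lem:run}(iii), with probability at least $1/2$ the chain reaches within time $C_\eta'\eps^{-\eta}$ a point where $\delta\le\eps^{\eta/2}\delta(x)$. This can be repeated at most $2(\ell+1)/\eta+1$ times before a good point is reached. By the Markov property, it suffices to treat good starting points.

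\smallskip\noindent\emph{Step 2: a sequence of runs.}
We begin with the successful run from a good point $x$. If a run ends with $\rho_n\ge\rho_*$, we stop. Otherwise we pass to a new state $(x',\rho')$, where $\rho'=\rho_n/(4C_1)$. If $d(x_n)\ge\rho'$, we take $x'=x_n$. If not, we \emph{move} $x_n$ a distance $2\rho'$ away from $c(x_n)$ to obtain $x'$. In both cases
$$\beta(x_n,\rho_n/C_1)\gtrsim\beta(x',\rho'),\qquad\lambda(x',\rho')\asymp\lambda(x_n,\rho_n).$$
After a move we also have $\delta(x_n)\le\delta(x')\le\lambda(x_n,\rho_n)$ and $\delta(x')\asymp\lambda(x',\rho')$.

The later runs are grouped in rounds. From a state of rank $\lambda$, we run with threshold $\Delta=M\lambda$. Since $\Delta\le M\rho_*$, we can choose $\rho_*$ so that $\Lambda(\Delta)/M$ is as large as we wish. If the run is successful, the round ends. If not, Lemma~\ref{lem:run}(i) and (ii) show that the new state has rank $\gtrsim\lambda$, and its center has $\delta\le\Delta$. We run from it with the same threshold. By Lemma~\ref{lem:run}(i) this second run is successful, and the round ends.

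Thus a round multiplies the rank by a factor $\gtrsim M$. The ranks of the states lie between $C^{-1}\eps^\ell$ and $1$. So we can choose $M$ such that, for small $\eps$, we stop after at most $\eta\log(1/\eps)$ runs. The total time $n_*$ is then at most $\eps^{-2\eta}$.

\smallskip\noindent\emph{Step 3: the cost of the noise.}
Number the times consecutively. Let $y_j$ be the center at time $j$, after the move if there is one. Let $\rho_j$ be the width at time $j$, before it is reduced. Then $\rho_1^2=a\eps^2$ and
$$\rho_{j+1}^2=b_j^2\rho_j^2+a\eps^2 ,$$
where $b_j=|Df(y_j)|$, divided by $4C_1$ if $j$ ends a run. Put $E_j=b_1\cdots b_{j-1}$. We claim that $E_j\ge\eps^{C\eta}$ for $1\le j\le n_*$.

By Step 2, after a state of rank $\lambda$ all thresholds and all ranks of states are $\gtrsim\lambda$. Inside a run $\delta(y_j)$ exceeds the threshold, and at a state it is at least the rank. So all later centers have $\delta(y_j)\gtrsim\lambda$. In particular, if a move takes place at time $i$, then $\delta(y_j)\gtrsim\delta(y_i)$ for all $j>i$. Between moves the centers form an orbit. Hence Lemma~\ref{lem:deriv}, with $\Delta'=\delta(y_i)$ and $\Delta=\delta(y_j)$, gives
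$$|Df(y_{i+1})\cdots Df(y_j)|\gtrsim1$$
for all $j$ up to and including the time of the next move. Similarly $\delta(y_j)\gtrsim\eps^\eta\delta_*(x)$ for all $j\ge1$. So $|Df(y_1)\cdots Df(y_j)|\gtrsim\eps^\eta$ up to and including the time of the first move. As there are at most $\eta\log(1/\eps)$ runs, the claim follows.

Put $W_j=\sum_{i=1}^jE_i^{-2}$. Then $\rho_j^2=a\eps^2E_j^2W_j$, so
$$\sum_{j=1}^{n_*}\frac{a\eps^2}{\rho_j^2}=1+\sum_{j=2}^{n_*}\frac{W_j-W_{j-1}}{W_j}\le1+\log W_{n_*}\lesssim\eta\log\frac1\eps .$$
By Lemma~\ref{lem:transport}, $P_\eps^{n_*}\beta(x,0)$ dominates $\eps^{C\eta}$ times a bump of width at least $\rho_*/C_1$.

\smallskip\noindent\emph{Step 4: conclusion.}
Fix a finite set of iterated preimages of $c_*$ which meets every subinterval of $I$ of length $\rho_*/C_1$. Their orbits contain no critical point before they reach $c_*$. By \eqref{eq:sub}, the bump found in Step 3 dominates a fixed multiple of a bump of small fixed width centered at one of these points. By Lemma~\ref{lem:transport}, in a bounded number of further steps we obtain a fixed multiple of Lebesgue measure on a fixed interval centered at $c_*$.
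\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Stationary measures exist, since $P_\eps$ is weakly continuous. Let $\eta$ be small, and let $Q=\frac1N\sum_{n=1}^NP_\eps^n$ be as in Proposition~\ref{prop:relax}. For probability measures $m$ and $m'$ we have
$$\|Qm-Qm'\|\le(1-\eps^\eta|Z|)\,\|m-m'\| .$$
So the stationary measure $\mu_\eps$ is unique, and
$$\eps^\eta|Z|\,\|\mu_\eps-\mu\|\le\|Q\mu-\mu\|\le N\|P_\eps\mu-\mu\| .$$
As $\eta$ is arbitrary, Lemma~\ref{lem:besov} gives the upper bound.

Since $\mu_\eps\ge\eps^\eta\Leb|_Z$, every interval $J\subset Z$ satisfies $\mu(J)\ge\eps^\eta|J|-\eps^{1/(2\ell)}$ for all small $\eps$. Taking $\eps=|J|^{4\ell}$, we get
\begin{equation}\label{eq:lower}
\mu(J)\ge\tfrac12|J|^{1+4\ell\eta}\qquad\text{for all short intervals } J\subset Z .
\end{equation}
Suppose that $c_*$ has order $\ell$. Put $v=f(c_*)$ and $B=B(v,\eps^{1+\gamma})$, where $\gamma>0$. By invariance and \eqref{eq:lower}, $\mu(B)\ge\eps^{(1+\gamma)/\ell+o(1)}$. As $\nu$ has bounded density, \eqref{eq:mass} gives
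$$P_\eps\mu(B)\lesssim\eps^\gamma\mu(B(v,2\eps))\le\eps^{\gamma+1/\ell-o(1)},$$
which is much smaller. Hence
$$2\|\mu_\eps-\mu\|\ge\|P_\eps\mu-\mu\|\ge\eps^{(1+\gamma)/\ell+o(1)} .$$
Since $\gamma$ is arbitrary, the proof is complete. \qed

\section{Biased noise can destroy stochastic stability}\label{sec:unstable}

We first construct a circle map with large derivatives for which the series \eqref{eq:sum} diverges quickly. It is turned into an interval map in Appendix~\ref{sec:interval}. Let
$$g_t(x)=g_0(x)+t,\qquad g_0(x)=2x-\pi^{-1}\sin2\pi x .$$
This is an increasing homeomorphism of $\R$ which induces a circle map of degree two. It has cubic critical points at the integers, and its Schwarzian derivative is negative. We use the Koebe principle~\cite[\S IV.1]{MS} freely.

\subsection{A map with slowly growing derivatives}
A \emph{branch} of order $S$ is a map $F=g_t^S-n$ with $n\in\Z$. It is increasing in both $x$ and $t$, and compositions of branches are branches. Write $F=h\circ g_0$, and put
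$$y=F(0),\qquad z=F^{-1}(0),\qquad A=\tfrac43\pi^2Dh(0),\qquad q=(Ay^2)^{1/3}.$$
The branch has \emph{range} $R\le1/4$ if $h$ has no critical value in $(-R,R)$.

Fix a small $\tau>0$, and then a large $q_*$. We write $\approx$ for equality up to a factor $1+O(\tau)$. The branch is \emph{regular} if it has range $R\ge q_*|y|$ and $q\ge q_*$. In this case, on $F^{-1}[-2|y|,2|y|]$ we have $F(x)-y\approx Ax^3$ and $DF(x)\approx3Ax^2$. Consequently $z\approx-y/q$, and $DF(x)\approx3q$ for $x\approx z$. Moreover
\begin{equation}\label{eq:Z}
F^{-1}\big[-|y|/2,|y|/2\big]\subset\{x:1/2\le x/z\le2\}.
\end{equation}

Starting from two regular branches $F_1$ and $F_2$, we define
$$F_{j+1}=F_{j-1}^{m_j}\circ F_j\qquad(j\ge2),$$
and give the index $j$ to the data of $F_j$. The sequence $(m_j)$ is a concatenation of blocks. The $i$-th block consists of two $1$'s followed by $2k_i$ copies of $2$, where $k_i=k_0+\lfloor\sqrt{\log i}\rfloor$ and $k_0\ge5\log q_*$ is an integer. We consider the conditions
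$$(C_j):\ |y_j/z_{j-1}-1|\le\tau,\qquad\qquad(C_j'):\ |y_j|\le2|z_{j-1}| .$$

\begin{lemma}\label{lem:construct}
There are $F_1,F_2$ and compact parameter intervals $I_2\supset I_3\supset\cdots$ such that the following hold.
\begin{enumerate}
\item[(i)] On $I_j$ the branches $F_1,\dots,F_j$ are regular, $(C_2),\dots,(C_j)$ hold, and $F_{j+1}$ has range $R_{j+1}=|y_{j-1}|/2$.
\item[(ii)] If $t\in I_j$ satisfies $(C'_{j+1})$, then $F_{j-1}^i(y_j)\approx z_{j-1}$ for $0\le i<m_j$, and $A_{j+1}\approx(3q_{j-1})^{m_j}A_j$.
\item[(iii)] There is $t_{j+1}\in I_j$ at which $y_{j+1}=0$.
\item[(iv)] Uniformly on $I_j$, we have $q_j\to\infty$ and $\log q_j\lesssim\sqrt{\log j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We also require that $y_j/z_{j-1}$ take the values $1\pm\tau$ at the two endpoints of $I_j$.

For $t$ near $1/2$, the map $G=g_t-1$ is a diffeomorphism from $(0,1)$ onto an interval containing $[-1/4,1]$. The iterates of its inverse converge there to a repelling fixed point $p_t$, which is decreasing in $t$, with $p_{1/2}=1/2$. Put $F_i=G^{S_i-1}\circ g_t$ for $i=0,1$, and $F_2=F_0\circ F_1$. Fix $S_0$ so large that, for $t$ near $1/2$, the interval $F_0^{-1}[-1/4,1/4]$ lies in $(-1/(4q_*),0)$. Then $F_1$ and $F_2$ have range $1/4$.

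Let $S_1\to\infty$. The parameter interval on which $|y_2|\le1/4$ tends to $1/2$. On it $A_2\asymp A_1\to\infty$, $|y_1|\asymp1$ and $|z_1|\asymp A_1^{-1/3}$, with constants depending on $S_0$. By the intermediate value theorem it contains an interval $I_2$ as required, on which $q_1^3\asymp A_1$ and $q_2^3\asymp A_1^{1/3}$. We fix $S_1$ so large that $F_1$ and $F_2$ are regular and $\log q_1,\log q_2\ge k_0$ on $I_2$.

Suppose that $I_j$ has been found. By \eqref{eq:Z}, $F_{j-1}^{-1}$ maps $(-R_{j+1},R_{j+1})$ diffeomorphically into $[-2|z_{j-1}|,2|z_{j-1}|]$. This interval lies in $(-R_{j+1},R_{j+1})$ and in the range of $F_j$. So $F_{j+1}$ has range $R_{j+1}$. Under $(C'_{j+1})$, both $y_{j+1}$ and $z_{j-1}$ are much smaller than $y_{j-1}$ in absolute value. Pulling $y_{j+1}$ back by $F_{j-1}$ once or twice, we obtain (ii).

At the endpoints of $I_j$ the values $F_{j-1}(y_j)$ have opposite signs, and absolute value at least $\tau q_{j-1}|z_{j-1}|>2|z_{j-1}|$. By \eqref{eq:Z} and monotonicity, the values $y_{j+1}$ also have opposite signs and absolute value at least $2|z_{j-1}|>2|z_j|$. The intermediate value theorem gives $t_{j+1}$ and $I_{j+1}$.

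On $I_{j+1}$ we have $q_{j+1}^3\approx(3q_{j-1})^{m_j}A_jz_j^2\approx(3q_{j-1})^{m_j}q_j$. So $L_j=\log q_j$ satisfies
$$\big|3L_{j+1}-L_j-m_j(L_{j-1}+\log3)\big|\le1/2 .$$
Let $\underline L$ and $\overline L$ be the minimum and the maximum of two consecutive terms. The two steps with $m_j=1$ leave $\underline L$ at least $4/9$ of its value, and replace $\overline L$ by at most $\frac23\overline L+2$. Two steps with $m_j=2$ increase $\underline L$ by at least $1/2$, and $\overline L$ by at most $2$. Hence $2k_{i-1}/9\le L_j\lesssim k_i$ throughout the $i$-th block. This proves (iv), and shows that $q_{j+1}\ge q_*$. Finally $R_{j+1}/|y_{j+1}|\approx q_{j-1}q_j/2$, so $F_{j+1}$ is regular.
\end{proof}

Put $a_n=Dg_t^n(g_t(0))$ and $T_j=\sum_{0\le n<S_j}1/a_n$. Suppose that $t\in I_j$ satisfies $(C'_{j+1})$. Write $n\in[S_j,S_{j+1})$ as $n=S_j+iS_{j-1}+n'$, with $0\le i<m_j$ and $0\le n'<S_{j-1}$. By Lemma~\ref{lem:construct}(ii), the chain rule and the Koebe principle for $h_{j-1}$,
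$$a_n\asymp q_j^3\,q_{j-1}^i\,a_{n'},$$
with absolute constants. Since $q_*$ is large, induction gives $a_n\gtrsim1$ for all $n<S_{j+1}$, and then $a_n\gtrsim q_j^3$ for $S_j\le n<S_{j+1}$. The terms with $i=0$ give $T_{j+1}\ge(1+C^{-1}q_j^{-3})T_{j-1}$. By Lemma~\ref{lem:construct}(iv), for large $j$,
\begin{equation}\label{eq:T}
T_j\ge e^{\sqrt j}\qquad\text{if } t\in I_{j-1}\text{ satisfies }(C_j').
\end{equation}

Let $t_\infty\in\bigcap_jI_j$. Let $g$ be the circle map induced by $g_{t_\infty}$, and $\Omega_0$ the closure of its critical orbit. We have shown that $a_n\to\infty$ for this map. By Singer's theorem and the absence of wandering intervals~\cite[Chapters II and IV]{MS}, $g$ is topologically conjugate to the doubling map.

Expand $F_j$ as a composition of copies of $F_1$ and $F_2$. By the proof of Lemma~\ref{lem:construct}(i) and induction, the intermediate images of $0$ lie in $[-1/4,1/4]$. So the critical orbit of $g$ visits this arc with bounded gaps. Hence $\Omega_0$ does not contain the fixed point of $g$, and is therefore nowhere dense.

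\subsection{Traps}
Fix a noise $\nu$ with mean $\bar\xi\ne0$.

\begin{lemma}\label{lem:trap}
For infinitely many $j$ there are $\eps_j,s_j\ge e^{-4j^2}$, with $\eps_j\to0$, such that the following holds. Start the chain for $g$ with $\eps=\eps_j$ at a point of $H_j=[-s_j,s_j]$. Outside an event of probability at most
$$p_j=\exp(-e^{\sqrt j}/j^3),$$
it is again in $H_j$ at time $S_j$, and until then it stays within distance $o(1)$ of $\Omega_0$.
\end{lemma}

\begin{proof}
We treat the case $\bar\xi>0$, the other being symmetric. The signs of $y_j(t_\infty)$ alternate. Take a large $j$ with $y_j(t_\infty)<0$. Then $t_j>t_\infty$, and we put $\eps=\eps_j=(t_j-t_\infty)/\bar\xi$. The chain lifts to
$$X_i=g_{t_j}(X_{i-1})+\eps(\xi_i-\bar\xi),$$
a centered perturbation of $g_{t_j}$.

Evaluate $A=A_j$, $R=R_j$, $T=T_j$, $\zeta=|z_{j-1}|$ and $a_n$ at $t_j$, and write $S=S_j$. By Lemma~\ref{lem:construct}, $\zeta/R\to0$ and $1\le A\zeta^2\le j$. Define $\Phi_i$ by $F_j=\Phi_i\circ g_{t_j}^i$ for $0\le i\le S$. For $i\ge1$, the Koebe principle gives on $\Phi_i^{-1}[-4\zeta,4\zeta]$
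\begin{equation}\label{eq:Phi}
D\Phi_i\asymp A/a_{i-1},\qquad|D^2\Phi_i|\lesssim(D\Phi_i)^2/R .
\end{equation}
It also shows that this interval has length $O(\zeta/R)$.

The numbers $\Phi_i(g_{t_\infty}^i(0))$, $0\le i\le S$, decrease from $0$ to $y_j(t_\infty)$. On $I_{j-1}$ the function $z_{j-1}$ is negative and decreasing, so $|y_j(t_\infty)|\le2|z_{j-1}(t_\infty)|\le2\zeta$. Thus each interval $\Phi_i^{-1}[-2\zeta,2\zeta]$, $i\ge1$, contains a lift of a point of $\Omega_0$. Summing the increments with the help of \eqref{eq:Phi}, we get
\begin{equation}\label{eq:eps}
\eps AT\asymp|y_j(t_\infty)|\le2\zeta .
\end{equation}
In particular $\eps_j\to0$. Put $s=s_j=\zeta/j$. We have $T\lesssim S\lesssim2^j$, and by Lemma~\ref{lem:construct}(iv) both $\zeta$ and $|y_j(t_\infty)|$ exceed $e^{-j^2}$. The lower bounds for $\eps_j$ and $s_j$ follow.

Let $|X_0|\le s$, and put $u_i=\Phi_i(X_i)$. Then $|u_0|\le2As^3\le s/4$. As long as $|u_{i-1}|\le s$, \eqref{eq:Phi} and \eqref{eq:eps} give
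$$u_i-u_{i-1}=\eps\,D\Phi_i(g_{t_j}(X_{i-1}))\,(\xi_i-\bar\xi)+O(w_i^2/\zeta),\qquad w_i=\frac{\zeta}{Ta_{i-1}} .$$
The first term is a martingale increment of size $O(w_i)$. Since $a_n\gtrsim1$, we have $\sum_iw_i^2\lesssim\zeta^2/T$. So by \eqref{eq:T} the error terms add up to less than $s/4$. By the Azuma--Hoeffding inequality, the probability that $|u_i|>s$ for some $i\le S$ is at most
$$2\exp(-C^{-1}s^2T/\zeta^2)\le p_j .$$
Since $u_S=X_S$ modulo $1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
In Appendix~\ref{sec:interval} we construct $f\in\LD$, with negative Schwarzian derivative, which coincides with $g$ near $\Omega_0$. The point $c_*$ is the critical point of $g$. The other critical points of $f$ and the endpoints of $I$ have finite orbits. Let $\Omega$ be the union of $\Omega_0$ and these orbits. It is nowhere dense, so $\mu(\Omega)<1$ by \eqref{eq:lower}. Lemma~\ref{lem:trap} applies to $f$ as well.

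Let $\mu_j$ be stationary for $\eps=\eps_j$, and let $U\subset I\setminus\Omega$ be compact. Suppose that $\mu_j(U)\ge\gamma>0$ for arbitrarily large $j$. We shall derive a contradiction. Put $N=j^3$. A \emph{path} is a sequence that the chain can follow with all $\xi_n$ in the support of $\nu$.

\smallskip\noindent{\bf Claim.} Let $j$ be large. If some path from $x$ visits $U$ at least $\gamma N/3$ times in its first $N$ steps, then some path from $x$ reaches $c_*$ in at most $2N$ steps.

\smallskip
Let $J_k$ be the interval of points reached from $x$ by paths in $k$ steps. It contains $f^{k-1}(J_1)$, and $J_1$ contains a ball of radius $\gtrsim\eps$ about $f(x)$. Fix $\alpha>0$ with $4\alpha<\dist(U,\Omega)$. If $|J_k|\ge\alpha$ for some $k\le N$, then $J_k$ contains a preimage of $c_*$ of bounded order, and we are done.

Otherwise $f^k(x)$ is within $\alpha$ of $U$ for at least $\gamma N/3$ times $k\le N$. A ball of radius $3\alpha$ about such a point misses $\Omega$, so all its pull-backs are mapped diffeomorphically onto it. The laps shrink to points. By the Koebe principle, there is therefore $k'$ such that the derivative between any two of these times at least $k'$ apart is at least $2$ in absolute value. Let $k$ be the last of these times. Then the pull-back of $B(f^k(x),\alpha)$ containing $f(x)$ has length at most $Ce^{-N/C}=o(\eps)$, so it lies in $J_1$. Thus $|J_k|\ge2\alpha$, a contradiction which proves the claim.

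\smallskip
Let $U'$ be the set of points of $U$ from which some path reaches $c_*$ in at most $2N$ steps. With probability at least $\gamma/2$, the stationary chain visits $U$ at least $\gamma N/2$ times among the times $1,\dots,N$. By the claim, the first of these visits is in $U'$. Hence $\mu_j(U')\ge\gamma/(2N)$.

From a point of $U'$, the chain enters $H_j$ within $2N$ steps if each error is within $s_je^{-CN}$ of that of a path leading to $c_*$. This has probability at least $e^{-CN^2}$. Put $L=\lfloor1/(2p_j)\rfloor$. By Lemma~\ref{lem:trap}, after entering $H_j$ the chain avoids $U$ for $L$ steps with probability at least $1/2$. So for the stationary chain the event
$$\{X_0\in U\text{ and }X_n\notin U\text{ for }2N<n\le L\}$$
has probability at least $\gamma e^{-CN^2}/(4N)$. But the translates of this event by the multiples of $2N+1$ in $[0,L]$ are pairwise disjoint, so its probability is at most $(2N+1)/L$. This is impossible for large $j$, because $N^2=j^6$ while $\log L\ge e^{\sqrt j}/j^3-2$. \qed

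\appendix

\section{The interval map}\label{sec:interval}

Cut the circle at the fixed point of $g$, and identify it isometrically with $[0,1]$. Then $g$ lifts to a homeomorphism $\tilde g:[0,1]\to[0,2]$. Let $\alpha_k$ and $\beta_k$ be the points corresponding to $2^{-k}/3$ and $1-2^{-k}/3$ under the conjugacy with the doubling map. They are eventually mapped to the repelling cycle of period two.

Fix a large $k$ and a small $\theta>0$. Then $K=[\alpha_k+\theta,\beta_k-\theta]$ contains a neighborhood of $\Omega_0$, and all strict forward images of $\alpha_k$ and $\beta_k$. Choose a $C^\infty$ map $\psi:[0,2]\to[0,1]$ such that:
\begin{itemize}
\item $\psi(y)=y$ for $y\le\beta_k-\theta$, and $\psi(y)=y-1$ for $y\ge1+\alpha_k+\theta$;
\item $\psi$ has exactly two critical points, both non-degenerate: a maximum with value $\beta_k$, followed by a minimum with value $\alpha_k$;
\item $|D\psi|$ is concave on each of the three laps.
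\end{itemize}
To obtain such a map, place the zeros of $D\psi$ just to the right of $\beta_k$ and just to the left of $1+\alpha_k$, and make $D\psi$ affine with a large slope near each of them. The integral of $D\psi$ over each lap can then be given its prescribed value while keeping $|D\psi|$ concave. On each lap $|D\psi|^{-1/2}$ is convex, so $\psi$ has non-positive Schwarzian derivative.

Let $I=[\alpha_{k+1},\beta_{k+1}]$ and $f=\psi\circ\tilde g|_I$. Then $f(I)=[\alpha_k,\beta_k]\subset\operatorname{int}I$, and $f(x)=g(x)$ whenever $g(x)\in K$. The map $f$ has negative Schwarzian derivative. Its critical points are the cubic critical point $c_*$ of $g$ and two quadratic turning points. The turning points and the endpoints of $I$ are eventually mapped to the repelling cycle of period two. So the derivatives along all critical orbits tend to infinity. By Singer's theorem, all periodic points are hyperbolic repelling.

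It remains to check that the preimages of $c_*$ are dense. Since $f$ has no wandering intervals, every interval has an iterate which contains a critical point. So it has an iterate which contains either $c_*$ or a one-sided neighborhood of the point of period two corresponding to $1/3$. Let $w$ be the binary expansion of the point corresponding to $c_*$. The points with expansions $(01)^n00w$ and $(01)^n11w$ are $g$-preimages of $c_*$, and they converge to that periodic point from the two sides. If $k$ was chosen large enough, their orbits stay in $K$, so they are also $f$-preimages of $c_*$. Thus $f\in\LD$.

\end{document}
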